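# A short proof that TR is the spectrum of curves on K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCandless proved that $\mathrm{TR}(R)\simeq\lim_n\Omega K(R[t]/t^n,(t))$ for every connective $\mathbb E_1$-ring $R$. We prove this, and its version for bounded below cyclotomic spectra, directly from the classical definition of TR. The proof consists of Shapiro's lemma, the pigeonhole principle and the self-duality of the circle. The same Shapiro lemma gives McCandless's corepresentability theorem for TR, including the Frobenius lifts.

## 1. Statement and earlier work

Let $\Pi_\infty=\{0,1,t,t^2,\dots\}$ be the free pointed monoid on $t$, and let $\Pi_n$ be its quotient by $t^n=0$. Put
$$\mathbb S[t]=\Sigma^\infty\Pi_\infty,\qquad \mathbb S[t]/t^n=\Sigma^\infty\Pi_n,\qquad R[t]/t^n=R\otimes\mathbb S[t]/t^n .$$
Since $\mathbb S[t]$ is free over $\mathbb S[t^n]$ on $1,\dots,t^{n-1}$, this agrees with the definition $\mathbb S[t]/t^n=\mathbb S\otimes_{\mathbb S[t^n]}\mathbb S[t]$. We write $\widetilde{\mathrm{THH}}$ for the fibre of the map on THH induced by $t\mapsto0$.

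Let $\mathrm{CycSp}$ be the $\infty$-category of cyclotomic spectra of Nikolaus–Scholze. A bounded below object $X$ has genuine fixed points $X^{C_i}$, and $\mathrm{TR}(X)$ is their limit along the restriction maps. Both TR and TC are integral: nothing is completed.

We prove the three theorems of [McC], with the same labels. The main one is Theorem A, and Theorem C is its general form.

**Theorem A.** For every connective $\mathbb E_1$-ring $R$ there is a natural equivalence
$$\mathrm{TR}(R)\simeq\lim_n\Omega K(R[t]/t^n,(t)).$$

**Theorem B.** For every bounded below cyclotomic spectrum $X$ there is a natural equivalence of spectra with Frobenius lifts
$$\mathrm{TR}(X)\simeq\mathrm{map}_{\mathrm{CycSp}}(\widetilde{\mathrm{THH}}(\mathbb S[t]),X).$$
The right side, as a functor on all of $\mathrm{CycSp}$, is right adjoint to the canonical functor $\mathrm{Sp}^{\mathrm{Fr}}\to\mathrm{CycSp}$.

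**Theorem C.** For every bounded below cyclotomic spectrum $X$ there is a natural equivalence
$$\mathrm{TR}(X)\simeq\lim_n\Omega\,\mathrm{TC}\big(X\otimes\widetilde{\mathrm{THH}}(\mathbb S[t]/t^n)\big).$$

### Earlier proofs

Hesselholt [H, Theorem 3.1.10] proved Theorem A for commutative $\mathbb Z/p^j$-algebras. Betley and Schlichtkrull [BS] proved a variant for TC of discrete rings, after profinite completion. Blumberg and Mandell [BM, §6] proved that the underlying spectrum of TR is corepresentable.

McCandless [McC] proved the theorems as stated. His proof of B uses integral topological Cartier modules, a tom Dieck splitting for orbital $\infty$-categories, and a genuine Tate orbit lemma. He deduces C from B using the Nikolaus–Scholze equalizer formula and two commutation properties of the Tate construction. He also has to identify the cyclotomic spectrum $\lim_n X\otimes\widetilde{\mathrm{THH}}(\mathbb S[t]/t^n)$, for which he computes $\mathrm{HH}(\mathbb Z[t]/t^n)$.

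The simplest later treatment that I know is by Krause, McCandless and Nikolaus [KMN]. They define TR through a new category of polygonic spectra, built from Tate constructions, and they compute both adjoints of the functor from cyclotomic to polygonic spectra. This gives the formula of Theorem C for their TR. The passage to the classical TR still goes through the corepresentability theorem. Efimov's motivic description of TR [E] takes Theorem A as an input.

### What is new

The statements are not new; the contribution is the proof. Write $\widetilde{\mathrm{THH}}(\mathbb S[t]/t^n)=\bigoplus_{i\ge1}B(n)_i$ for the decomposition by weight in $t$, and let $\mathcal G$ denote genuine spectra for the circle group $\mathbb T$. The proof of Theorem C is the chain
$$
\begin{aligned}
\lim_n\mathrm{TC}\Big(X\otimes\bigoplus_iB(n)_i\Big)
&\simeq\lim_n\lim_i\mathrm{map}_{\mathcal G}(\mathbb S,X\otimes B(n)_i)\\
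&\simeq\lim_i\mathrm{map}_{\mathcal G}(\mathbb S,X\otimes(\mathbb T/C_i)_+)\\
&\simeq\Sigma\lim_iX^{C_i}.
\end{aligned}
$$
The first step writes integral TC as a limit over the same category that defines TR. After that, the limit over $n$ is eventually constant in each weight.

No Tate spectrum or Hochschild homology group is computed, no limit of cyclotomic spectra is formed, and no second definition of TR is needed. Theorems A and C no longer depend on Theorem B. Theorem B becomes a composition of two right Kan extensions.

We use no result of [McC] or [KMN]. The two deep inputs are the Nikolaus–Scholze comparison theorem and the Dundas–Goodwillie–McCarthy theorem, and both are also inputs in [McC]. The first is needed even to state B and C, and we use it only to pass between models. The second is used only to deduce A from C.

Several ideas are borrowed.

- Splitting by weight and taking a limit along restriction maps goes back, in completed form, to Hesselholt and Madsen [H, HM1, HM2].
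- The self-duality of the circle is a case of Atiyah duality. McCandless also uses it, crediting Krause.
- The "systems" of §3 are genuine relatives of graded cyclotomic spectra [AMMN] and of polygonic spectra.
- On underlying spectra, the argument of §6 is in essence that of [BM].

## 2. Standard inputs

Let $\mathbb T\subset\mathbb C$ be the unit circle and $M$ the multiplicative monoid of positive integers. All $\mathbb T$-spaces below have $\mathbb T$-CW structures. For a $\mathbb T$-space $A$, let $A^{(k)}$ be $A^{C_k}$, with $z\in\mathbb T$ acting through any $k$th root of $z$. Then $(A^{(k)})^{(l)}=A^{(kl)}$, so $M$ acts on pointed $\mathbb T$-spaces. We usually omit $\Sigma^\infty$, and "map" means mapping spectrum.

**(F1) Genuine spectra** ([MM, IV.6 and V.4], [NS, §§II.2–II.3]). Let $\mathcal G$ be the $\infty$-category of genuine $\mathbb T$-spectra with respect to the finite subgroups. It is stable and presentably symmetric monoidal, and representation spheres are invertible in it. The functors
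$$Y^{C_m}=\mathrm{map}_{\mathcal G}((\mathbb T/C_m)_+,Y)$$
preserve sums and products, and they jointly detect equivalences.

The monoid $M$ acts on $\mathcal G$ through the geometric fixed point functors $\Phi^k=\Phi^{C_k}$, which are symmetric monoidal and preserve colimits. The functor $\Sigma^\infty$ is $M$-equivariant as a symmetric monoidal functor; in particular $\Phi^kA\simeq A^{(k)}$. (The coherence follows from the universal property of inverting representation spheres [GM, Appendix C], since $A\mapsto A^{(k)}$ preserves these spheres.)

**(F2) Isotropy separation.** The spectrum $Y^{C_m}$ has a finite filtration with layers $(\Phi^dY)_{hC_{m/d}}$ for $d\mid m$. Hence it is $b$-connective if the underlying spectra of these $\Phi^dY$ are. Also, the underlying spectra of all the $\Phi^d$ jointly detect equivalences in $\mathcal G$.

**(F3) Comparison of models** ([NS, Theorem 1.4 and §II.3]). Let $\mathrm{Cyc}=\mathcal G^{hM}$ be the $\infty$-category of genuine cyclotomic spectra. The forgetful functor $\mathrm{Cyc}\to\mathrm{CycSp}$ is an equivalence on bounded below objects. It respects tensor products, because the transformation $\Phi^{C_p}\to(-)^{tC_p}$ defining it is lax symmetric monoidal. We therefore regard bounded below cyclotomic spectra $Y$ as objects of $\mathrm{Cyc}$, and then
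$$\mathrm{TC}(Y)=\mathrm{map}_{\mathrm{Cyc}}(\mathbb S,Y).$$

A *cyclotomic space* is a pointed $\mathbb T$-space $A$ with $\mathbb T$-homeomorphisms $\delta_k:A\to A^{(k)}$ such that $\delta_1=\mathrm{id}$ and $\delta_k\delta_l=\delta_{kl}$. By (F1), its suspension spectrum is an object of $\mathrm{Cyc}$.

**(F4) Monoid rings** ([HM1, Theorem 7.1]; see [NS, §III.6] for the agreement of the models of THH). The cyclic bar construction $B^{\mathrm{cy}}(\Pi)$ of a pointed monoid is a cyclotomic space, with $\delta_k$ given by the diagonal and edgewise subdivision. There is an equivalence of cyclotomic spectra, natural in $R$ and $\Pi$,
$$\mathrm{THH}(R\otimes\Sigma^\infty\Pi)\simeq\mathrm{THH}(R)\otimes B^{\mathrm{cy}}(\Pi).$$

**(F5) Dundas–Goodwillie–McCarthy** ([DGM, Theorem 7.0.0.2]). If a map of connective $\mathbb E_1$-rings is surjective on $\pi_0$ with nilpotent kernel, then the cyclotomic trace from relative K-theory to relative TC is an equivalence.

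## 3. TR and TC as limits over the same category

Let $I$ be the category of positive integers with one arrow $ki\to i$ for all $k,i\geq 1$. Sending this arrow to $k$ defines a functor $I\to BM$. Restrict the action of $M$ on $\mathcal G$ along this functor, and put
$$\mathrm{Sys}=\lim_I\mathcal G .$$
An object, called a *system*, is a sequence $Y_\bullet=(Y_i)$ in $\mathcal G$ with coherent equivalences $\Phi^kY_{ki}\simeq Y_i$. Systems are tensored termwise. Each $X\in\mathrm{Cyc}$ gives a constant system, again denoted $X$.

Mapping spectra in a limit of stable $\infty$-categories are limits of mapping spectra. Thus
$$\mathrm{map}_{\mathrm{Cyc}}(Z,Y)=\mathrm{map}_{\mathcal G}(Z,Y)^{hM},\qquad
\mathrm{map}_{\mathrm{Sys}}(Z_\bullet,Y_\bullet)=\lim_{i\in I}\mathrm{map}_{\mathcal G}(Z_i,Y_i),\tag{1}$$
where $k$ acts by applying $\Phi^k$.

Call a cyclotomic space *graded* if it is a wedge $A=\bigvee_{i\ge1}A_i$ of pointed $\mathbb T$-spaces with $\delta_k(A_i)\subset A_{ki}$. Since $\delta_k$ is a homeomorphism onto $A^{(k)}$, we have
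$$A_i^{(k)}\cong A_{i/k}\ \text{ if }k\mid i,\qquad A_i^{(k)}=*\ \text{ otherwise.}\tag{2}$$
So the $A_i$ form a system $A_\bullet$. The inclusions and projections commute strictly with the $\delta_k$, and therefore give maps of systems $A_\bullet\to A\to A_\bullet$.

Here is the basic example. Let $O_i$ be the unit circle with the action $z\cdot x=z^ix$, so that $O_i\cong\mathbb T/C_i$. Put
$$L_i=(O_i)_+,\qquad L=\bigvee_{i\geq1}L_i .$$
This is a graded cyclotomic space, with $\delta_k:O_i\to O_{ki}^{(k)}$ the identity map of the circle.

For $X\in\mathrm{Cyc}$ we have $X^{C_i}=\mathrm{map}_{\mathcal G}(L_i,X)$. In these terms, the classical restriction map $X^{C_{ki}}\to(\Phi^kX)^{C_i}\simeq X^{C_i}$ is given by applying $\Phi^k$. So the classical definition of TR reads
$$\mathrm{TR}(X)=\lim_{i\in I}X^{C_i}=\mathrm{map}_{\mathrm{Sys}}(L_\bullet,X).\tag{3}$$

### Shapiro's lemma

Let $H$ be a topological monoid with a continuous homomorphism $\deg:H\to M$. Let $J_H$ be the topological category whose objects are the positive integers, with morphism spaces
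$$J_H(j,i)=\{h\in H: j=\deg(h)\,i\}$$
and composition given by multiplication. Let $Q:J_H\to BH$ be the evident functor. Theorems A and C need only the case $H=M$, where $J_H=I$.

**Lemma 1.** Let $P:BH\to\mathrm{Sp}$ and $F:J_H\to\mathrm{Sp}$ be functors, and let $\alpha:Q^*P\to F$ be a natural transformation. Suppose the components of $\alpha$ give an equivalence $P\to\prod_iF(i)$. Then $\alpha$ exhibits $P$ as the right Kan extension $Q_*F$. In particular, it induces an equivalence $P^{hH}\simeq\lim F$.

*Proof.* The underlying spectrum of $Q_*F$ is the limit of $F$ over the comma category of pairs $(i,h)$ with $h\in H$. A morphism $(j,g)\to(i,h)$ is an element $u\in J_H(j,i)$ with a path from $ug$ to $h$. The integer $N=\deg(h)\,i$ is constant along morphisms, so the comma category is a disjoint union indexed by $N$.

In the $N$th part, the object $(N,1)$ is initial. Indeed, the space of maps $(N,1)\to(i,h)$ is the homotopy fibre over $h$ of the inclusion $J_H(N,i)\subset H$, and $J_H(N,i)$ is a union of components containing $h$.

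So the limit is $\prod_NF(N)$, and the map $P\to Q_*F$ has components $\alpha_N$. The last assertion follows from $\lim_{BH}Q_*F\simeq\lim_{J_H}F$. ∎

**Lemma 2.** Let $X\in\mathrm{Cyc}$ be bounded below. Let $A$ be a graded cyclotomic space such that the connectivity of the underlying spectrum of $A_i$ tends to infinity with $i$. Then the projection $A\to A_\bullet$ induces an equivalence, natural in $X$ and $A$,
$$\mathrm{TC}(X\otimes A)\simeq\mathrm{map}_{\mathrm{Sys}}(\mathbb S,X\otimes A_\bullet).$$

*Proof.* Fix $d$. By (2), $\Phi^d(X\otimes A_i)$ is either $X\otimes A_{i/d}$ or zero, so its underlying connectivity tends to infinity with $i$. By (F2), the same holds for $(X\otimes A_i)^{C_m}$ for each fixed $m$. Hence the map
$$X\otimes A=\bigoplus_iX\otimes A_i\longrightarrow\prod_iX\otimes A_i$$
is an equivalence on $C_m$-fixed points for every $m$, and so it is an equivalence in $\mathcal G$. Now apply Lemma 1 and (1), with $P=\mathrm{map}_{\mathcal G}(\mathbb S,X\otimes A)$ and $F(i)=\mathrm{map}_{\mathcal G}(\mathbb S,X\otimes A_i)$. ∎

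### Self-duality of the circle

**Lemma 3.** For $X\in\mathrm{Cyc}$ there is a natural equivalence
$$\mathrm{map}_{\mathrm{Sys}}(\mathbb S,X\otimes L_\bullet)\simeq\Sigma\,\mathrm{TR}(X).$$

*Proof.* Let $S^1$ be the unit circle with trivial action, base point $1$, and $\delta_k=\mathrm{id}$. Define pointed $\mathbb T$-maps
$$\varepsilon_i:L_i\wedge L_i=(O_i\times O_i)_+\longrightarrow S^1,\qquad(x,y)\longmapsto x/y .$$
The formula does not involve $i$, and all the maps $\delta_k$ are the identity on points. So the $\varepsilon_i$ form a strict map of systems $L_\bullet\wedge L_\bullet\to S^1$. Tensoring with $L_i$ and composing with $\varepsilon_i$ therefore defines a map of $I$-diagrams
$$\mathrm{map}_{\mathcal G}(\mathbb S,X\otimes L_i)\longrightarrow\mathrm{map}_{\mathcal G}(L_i,X\otimes S^1)=\Sigma X^{C_i}.$$
It suffices to show that this is an equivalence for each $i$. That holds if $L_i$ is dualizable and the adjoint $L_i\to\Sigma DL_i$ of $\varepsilon_i$ is an equivalence.

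Dualizability follows from the cofibre sequence $L_i\to S^0\to S^{\mathbb C(i)}$, where $\mathbb C(i)$ is the representation with unit circle $O_i$.

By (F2), we may test the adjoint on the underlying spectra of the $\Phi^d$. These functors are symmetric monoidal, so they preserve duals. If $d\nmid i$, both sides become zero. If $d\mid i$, we get the nonequivariant map $\mathbb T_+\to\Sigma D(\mathbb T_+)$ adjoint to $(x,y)\mapsto x/y$.

On integral homology this map is adjoint to the pairings $H_a(\mathbb T)\otimes H_{1-a}(\mathbb T)\to\widetilde H_1(S^1)=\mathbb Z$ given by
$$[\mathbb T]\otimes[\mathrm{pt}]\mapsto1,\qquad[\mathrm{pt}]\otimes[\mathbb T]\mapsto-1 .$$
These pairings are perfect. So the map is a homology isomorphism of finite spectra, hence an equivalence. ∎

## 4. The cyclic bar construction

Let $1\le n\le\infty$. Apart from the base point, the $q$-simplices of $B^{\mathrm{cy}}(\Pi_n)$ are the tuples $(t^{a_0},\dots,t^{a_q})$ with $0\le a_j<n$. The *weight* of such a tuple is $\sum a_j$. The cyclic structure maps respect the weight, and $\delta_k$ multiplies it by $k$. Hence
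$$B^{\mathrm{cy}}(\Pi_n)=S^0\vee B(n),\qquad B(n)=\bigvee_{i\ge1}B(n)_i,$$
where $B(n)$ is a graded cyclotomic space. The augmentation $t\mapsto0$ collapses $B(n)$. So (F4) gives equivalences of cyclotomic spectra, compatible as $n$ varies,
$$\widetilde{\mathrm{THH}}(\mathbb S[t]/t^n)\simeq B(n),\qquad\widetilde{\mathrm{THH}}(\mathbb S[t])\simeq B(\infty).\tag{4}$$

**Lemma 4.**

(a) For $n>i$, the map $B(\infty)_i\to B(n)_i$ is a homeomorphism.

(b) For $n<\infty$, the underlying spectrum of $B(n)_i$ is $\lfloor i/n\rfloor$-connective.

(c) There is a map of graded cyclotomic spaces $c:B(\infty)\to L$ such that each $B(\infty)_i\to L_i$ is an equivalence in $\mathcal G$.

Part (c) is classical; compare [Mo] and [H, Lemma 2.2.3]. We include a proof that makes the compatibility with the $\delta_k$ strict.

*Proof.* (a) In weight $i<n$, every exponent is automatically less than $n$.

(b) A $q$-simplex of weight $i$ other than the base point satisfies $i=\sum a_j<n(q+1)$. Hence $q\ge\lfloor i/n\rfloor$.

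(c) Let $V_i$ be the space of monic complex polynomials of degree $i$ with all roots in $\mathbb T$. We first identify $B(\infty)_i$ with $(V_i)_+$.

The realization of a cyclic set is glued from the spaces of weakly cyclically ordered tuples $(x_0,\dots,x_q)$ in $\mathbb T$, with $\mathbb T$ acting by rotation. The ordinary $q$-simplex is the subspace $x_0=1$. Send the point with labels $(t^{a_0},\dots,t^{a_q})$ and positions $(x_0,\dots,x_q)$ to
$$f(z)=\prod_j(z-x_j)^{a_j}.$$
Each $f\in V_i$ comes from exactly one interior point of exactly one nondegenerate simplex: $a_0$ is the multiplicity of the root $1$, possibly zero, and $x_1,\dots,x_q$ are the other distinct roots in order. We obtain a continuous bijection of compact Hausdorff spaces, hence a homeomorphism $B(\infty)_i\cong(V_i)_+$.

Under this homeomorphism $\mathbb T$ rotates the roots. The map $\delta_k$ repeats a labelled configuration $k$ times around the circle, so
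$$(\delta_kf)(z)=f(z^k).$$

Define $c(f)=f(0)$. Rotating the roots by $\zeta$ multiplies $f(0)$ by $\zeta^i$, so $c:V_i\to O_i$ is equivariant. It commutes with $\delta_k$, because $f(z^k)$ and $f(z)$ have the same constant term.

By (2), the map induced by $c$ on $C_d$-fixed points in weight $i$ is either $*\to*$ or the map $c$ in weight $i/d$. By (F2), it remains only to show that each $c:V_i\to O_i$ is a nonequivariant homotopy equivalence.

Let $E$ be the convex set of nondecreasing real sequences $(y_j)_{j\in\mathbb Z}$ with $y_{j+i}=y_j+1$. Lifting the roots along $\mathbb R\to\mathbb R/\mathbb Z\cong\mathbb T$ and listing the lifts in order identifies $V_i$ with $E/\mathbb Z$, where $\mathbb Z$ shifts the indices. The shift increases $\sigma=y_1+\dots+y_i$ by $1$. So $\mathbb Z$ acts freely and properly discontinuously on $E$, and $\sigma:E\to\mathbb R$ is an equivariant map of contractible covering spaces. It therefore induces a homotopy equivalence $V_i\to\mathbb R/\mathbb Z$. Finally, $c=(-1)^i\exp(2\pi\sqrt{-1}\,\sigma)$. ∎

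## 5. Proof of Theorems C and A

*Proof of Theorem C.* Let $X$ be bounded below. There are equivalences, natural in $X$,
$$
\begin{aligned}
\lim_n\mathrm{TC}(X\otimes B(n))
&\simeq\lim_n\lim_{i\in I}\mathrm{map}_{\mathcal G}(\mathbb S,X\otimes B(n)_i)&&\text{by Lemmas 2 and 4(b)}\\
&\simeq\lim_{i\in I}\lim_n\mathrm{map}_{\mathcal G}(\mathbb S,X\otimes B(n)_i)&&\text{since limits commute}\\
&\simeq\lim_{i\in I}\mathrm{map}_{\mathcal G}(\mathbb S,X\otimes B(\infty)_i)&&\text{by Lemma 4(a)}\\
&\simeq\lim_{i\in I}\mathrm{map}_{\mathcal G}(\mathbb S,X\otimes L_i)&&\text{by Lemma 4(c)}\\
&\simeq\Sigma\,\mathrm{TR}(X)&&\text{by Lemma 3.}
\end{aligned}
$$
The third and fourth equivalences are induced by the maps of systems $B(n)_\bullet\leftarrow B(\infty)_\bullet\to L_\bullet$. Now apply $\Omega$ and use (4). ∎

*Proof of Theorem A.* The map $R[t]/t^n\to R$ is surjective on $\pi_0$ with nilpotent kernel $(t)$. By (F5) and (F4), there are equivalences, natural in $R$ and $n$,
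$$K(R[t]/t^n,(t))\simeq\mathrm{TC}(R[t]/t^n,(t))\simeq\mathrm{TC}(\mathrm{THH}(R)\otimes B(n)).$$
Apply Theorem C to the connective cyclotomic spectrum $X=\mathrm{THH}(R)$. ∎

This completes the proof of the main theorem.

## 6. Proof of Theorem B

Most of this section recalls the structures that appear in the statement. The comparison itself is one more application of Lemma 1.

### The corepresented functor and the adjunction

The Witt monoid $W=\mathbb T\rtimes M$ is the monoid of self-maps $(\lambda,k):x\mapsto\lambda x^k$ of the circle, with $\deg(\lambda,k)=k$. By definition,
$$\mathrm{Sp}^{\mathrm{Fr}}=\mathrm{Fun}(BW^{\mathrm{op}},\mathrm{Sp}).$$

Identify $W_+$ with $L$ by sending $(\lambda,i)$ to $\lambda\in O_i$. The action of $z\in\mathbb T$ becomes right multiplication by $(z,1)$, and $\delta_k$ becomes right multiplication by $(1,k)$. Left multiplication by $w\in W$ is the map
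$$O_i\to O_{\deg(w)i},\qquad x\mapsto w(x).$$
It commutes with right multiplication, so $W$ acts on the cyclotomic space $L$.

By (4) and Lemma 4(c), we have $\widetilde{\mathrm{THH}}(\mathbb S[t])\simeq L=\mathbb S[W]$. The left action just described is the one that makes the mapping spectrum in Theorem B an object of $\mathrm{Sp}^{\mathrm{Fr}}$.

The category $\mathrm{CycSp}$ is stable and presentable [NS, Corollary II.1.7]. The canonical functor $\mathrm{Sp}^{\mathrm{Fr}}\to\mathrm{CycSp}$ is defined in [McC, §2.3] as the colimit-preserving extension of $L:BW\to\mathrm{CycSp}$. In other words, it is $N\mapsto N\otimes_{\mathbb S[W]}L$. By the tensor–hom adjunction, its right adjoint is $\mathrm{map}_{\mathrm{CycSp}}(L,-)$. This proves the second assertion of Theorem B.

### The Frobenius lifts on the classical TR

Let $\mathcal A$ be the Grothendieck construction for the action of $M$ on pointed $\mathbb T$-spaces. Its objects are pointed $\mathbb T$-spaces. A morphism $A\to A'$ is a pair $(r,f)$, where $r\in M$ and $f:A\to A'^{(r)}$ is a pointed $\mathbb T$-map. Morphisms are composed by multiplying the integers and composing the maps.

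Each $X\in\mathrm{Cyc}$ defines a functor
$$h_X:\mathcal A^{\mathrm{op}}\to\mathrm{Sp},\qquad h_X(A)=\mathrm{map}_{\mathcal G}(A,X),$$
where $(r,f)$ acts by applying $\Phi^r$ and precomposing with $f$. (Formally, since $X$ is a homotopy fixed point, $M$ acts on the slices $\mathcal G_{/\Sigma^aX}$. Their Grothendieck constructions pull back to right fibrations over $\mathcal A$, and these classify the spaces of the spectrum $h_X$.)

Take $H=M\times W^{\mathrm{op}}$ with $\deg(r,w)=r\deg(w)$, and put $J=J_H$. A morphism $(r,w):j\to i$ of $J$ gives a $\mathbb T$-map
$$w:L_i\to L_{\deg(w)i}=L_j^{(r)},$$
that is, a morphism $L_i\to L_j$ of $\mathcal A$. This defines a strict functor $J\to\mathcal A^{\mathrm{op}}$. Composing it with $h_X$ gives
$$F:J\to\mathrm{Sp},\qquad F(i)=X^{C_i}.$$
This is the classical diagram of fixed points. The factor $M$ acts by the restriction maps. The factor $W^{\mathrm{op}}$ acts by the inclusions of fixed points and the residual circle actions.

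Let $\pi:J\to BW^{\mathrm{op}}$ be the projection. It is a cartesian fibration with fibre $I$, and the cartesian arrows are the $(1,w):\deg(w)i\to i$. So the right Kan extension $\pi_*F$ is computed on the fibre, and its underlying spectrum is $\lim_IX^{C_i}$. The Frobenius lifts on the classical TR are given by
$$\mathrm{TR}(X)=\pi_*F\in\mathrm{Sp}^{\mathrm{Fr}}.$$

By the universal property of $\pi_*$, this structure is determined by the fact that the projections $\mathrm{TR}(X)\to X^{C_i}$ form a map of $J$-diagrams. In particular, it is the structure used in [McC, §3.3]. There it is obtained from the diagram $i\mapsto\lim_mX^{C_{im}}$, on which the restriction maps are invertible. Projection to the term $m=1$ is the required map from that diagram to $F$.

### The comparison

The monoid $H$ acts on the object $L$ of $\mathcal A^{\mathrm{op}}$, with $(r,w)$ acting by $\delta_r\circ w:L\to L^{(r)}$. The inclusions $L_i\subset L$ are strictly natural for $J$: both composites send $x\in O_i$ to $w(x)\in O_{r\deg(w)i}$.

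Applying $h_X$, we get an action of $H$ on $P=\mathrm{map}_{\mathcal G}(L,X)$ and a natural transformation $Q^*P\to F$. Since $L=\bigvee_iL_i$, the map $P\to\prod_iF(i)$ is an equivalence. So Lemma 1 gives $P\simeq Q_*F$.

Now $\pi=\mathrm{pr}\circ Q$, where $\mathrm{pr}:BM\times BW^{\mathrm{op}}\to BW^{\mathrm{op}}$ is the projection. Using (1), we obtain equivalences in $\mathrm{Sp}^{\mathrm{Fr}}$, natural in $X\in\mathrm{Cyc}$,
$$\mathrm{TR}(X)=\pi_*F\simeq\mathrm{pr}_*Q_*F\simeq P^{hM}=\mathrm{map}_{\mathrm{Cyc}}(L,X).$$
If $X$ is bounded below, (F3) identifies the last term with $\mathrm{map}_{\mathrm{CycSp}}(\widetilde{\mathrm{THH}}(\mathbb S[t]),X)$. This proves Theorem B. ∎
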